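\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Products of Lipschitz-free spaces via radial retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaufmann's theorem that the Lipschitz-free space
$\F(X)$ over any Banach space $X$ is isomorphic to
$(\sum_{n=1}^\infty \F(X))_{\ell_1}$. Differences of consecutive radial
retractions onto dyadic balls define an explicit isomorphism from $\F(X)$ onto
an $\ell_1$-sum of copies of one space. The proof needs only the universal
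property of $\F(X)$ and one elementary inequality. It does not use Kalton's
lemmas, linear extension operators or Pe\l czy\'nski's decomposition method.
The same map shows that $\F(X)$ is isomorphic to the Lipschitz-free space over
the unit ball of $X$.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, write $Lip_0(M)$ for the
space of Lipschitz functions $f:M\to\R$ with $f(0)=0$, normed by the least
Lipschitz constant $\|f\|_{Lip}$. Evaluation at $x\in M$ is a functional
$\delta(x)\in Lip_0(M)^*$, and the closed linear span of these functionals is
the \emph{Lipschitz-free space} $\F(M)$. One has $\delta(0)=0$ and
$\|\delta(x)-\delta(y)\|=d(x,y)$. The only other fact about $\F(M)$ required
for the main theorem is its universal property (see \cite{GK,W}).

\begin{proposition}\label{univ}
If $E$ is a Banach space and $g:M\to E$ is Lipschitz with $g(0)=0$, then
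exactly one bounded linear operator $\hat g:\F(M)\to E$ satisfies
$\hat g\circ\delta=g$. Its norm is $\|g\|_{Lip}$.
\end{proposition}

We call $\hat g$ the \emph{linearization} of $g$.

Kaufmann \cite[Theorem 3.1]{Kau} proved that $\F(X)$ is isomorphic to its
countable $\ell_1$-sum whenever $X$ is a Banach space. His argument has three
stages. First, a decomposition lemma of Kalton \cite[Section 4]{Kal} makes
$\F(X)$ complemented in an $\ell_1$-sum of free spaces over overlapping annuli.
Next, a second estimate of Kalton and a weak$^*$ continuous extension operator
make an $\ell_1$-sum of free spaces over separated annuli complemented in
$\F(X)$. Finally the two kinds of annuli are compared, and Pe\l czy\'nski's
decomposition method is applied.

The theorem has since been generalized. Candido, C\'uth and Doucha \cite{CCD}
proved its dual version for a class of self-similar spaces. Albiac, Ansorena,
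C\'uth and Doucha \cite{AACD} treated cones and Lipschitz-free $p$-spaces.
Aliaga and Medina \cite{AM} treated unbounded homogeneous metric spaces whose
balls admit uniformly bounded weak$^*$ continuous extension operators. These
proofs also establish two complementations and conclude by Pe\l czy\'nski's
method.

We show that in a Banach space all three stages can be replaced by the
telescoping series
\begin{equation}\label{tele}
\delta(x)=\sum_{k\in\Z}\big(\delta(r_{k+1}x)-\delta(r_kx)\big),
\end{equation}
where $r_k$ is the radial retraction onto the ball of radius $2^k$. Kalton
splits $\delta(x)$ with a partition of unity. His summands overlap, so $\F(X)$
is identified only with a complemented subspace of their $\ell_1$-sum. Since
the retractions satisfy $r_jr_k=r_{\min\{j,k\}}$, the splitting \eqref{tele}
identifies $\F(X)$ with a \emph{whole} $\ell_1$-sum, and there is no reverse
complementation left to prove.

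Several ingredients are borrowed. The use of dyadic scales is Kalton's. Pairing
a decomposition operator with the summation operator, and identifying the
summands by dilation, are steps of the proof in \cite{Kau}. Linearizing
commuting retractions is a known way of building Schauder bases in free spaces;
see C\'uth and Doucha \cite{CD} and H\'ajek and Novotn\'y \cite{HN}. What we
add is the observation that the radial retractions give an
$\ell_1$-decomposition, and that this alone proves the theorem.

\subsection{Notation}
Throughout, $X$ is a real Banach space, which we may suppose nonzero, and $B_r$
is its closed ball of radius $r$ about the base point $0$. The symbols $\simeq$
and $\cong$ stand for linear isomorphism and linear isometry. The
\emph{distortion} of an isomorphism $T$ is $\|T\|\,\|T^{-1}\|$. We abbreviate
$(\sum_{n=1}^\infty E)_{\ell_1}$ to $\ell_1(E)$.

\subsection{Structure of this work}
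Section \ref{secrad} contains the inequality. Section \ref{secprod} deduces the
theorem from it and records some by-products.

\section{Radial retractions and their differences}\label{secrad}

For $k\in\Z$, define $r_k:X\to X$ and $\theta_k:X\to\F(X)$ by
$$
r_k(tu):=\min\{t,2^k\}\,u\quad(t\geq0,\ \|u\|=1),
\qquad
\theta_k(x):=\delta(r_{k+1}x)-\delta(r_kx).
$$
Observe that $\theta_k$ vanishes on $B_{2^k}$.

\begin{lemma}\label{key}
For all $x,y\in X$,
$$
\rho(x,y):=\sum_{k\in\Z}\|\theta_k(x)-\theta_k(y)\|\leq13\,\|x-y\|.
$$
\end{lemma}

\textbf{Proof.} \emph{Points on a ray.} Let $x=tu$ and $y=su$, with $\|u\|=1$
and $0\leq s\leq t$. If $c_k(t)$ denotes the point of $[2^k,2^{k+1}]$ nearest
to $t$, then $\theta_k(tu)=\delta(c_k(t)u)-\delta(2^ku)$. Hence
$\|\theta_k(x)-\theta_k(y)\|=c_k(t)-c_k(s)$, which is the length of
$[s,t]\cap[2^k,2^{k+1}]$. Summing over $k$ gives $\rho(x,y)=t-s=\|x-y\|$.

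\emph{Points on a sphere.} Let $\|x\|=\|y\|=s>0$. Only the indices with $2^k<s$
contribute to $\rho(x,y)$. For every $j$ we have
$\|r_jx-r_jy\|=\min\{1,2^j/s\}\|x-y\|$, so
$$
\rho(x,y)\leq\sum_{2^k<s}\big(\|r_{k+1}x-r_{k+1}y\|+\|r_kx-r_ky\|\big)
\leq\frac{3\|x-y\|}{s}\sum_{2^k<s}2^k\leq6\,\|x-y\|.
$$

\emph{Arbitrary points.} By symmetry and the first case, we may assume
$\|x\|\geq\|y\|>0$. Put $z:=\frac{\|y\|}{\|x\|}x$. Then
$\|x-z\|=\|x\|-\|y\|\leq\|x-y\|$, and therefore $\|z-y\|\leq2\|x-y\|$. The two
cases above yield
$$
\rho(x,y)\leq\rho(x,z)+\rho(z,y)\leq\|x-z\|+6\,\|z-y\|\leq13\,\|x-y\|.
\quad\Box
$$

\section{Products of Lipschitz-free spaces}\label{secprod}

Let $Y_k$ be the closed linear span of $\theta_k(X)$ in $\F(X)$, and put
$Z:=(\sum_{k\in\Z}Y_k)_{\ell_1}$.

\begin{theorem}[Kaufmann]\label{main}
Every Banach space $X$ satisfies
$$
\F(X)\simeq\left(\sum_{n=1}^\infty\F(X)\right)_{\ell_1}.
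$$
\end{theorem}

\textbf{Proof.} Since $\theta_k(0)=0$, Lemma \ref{key} shows that
$x\mapsto(\theta_k(x))_{k\in\Z}$ takes values in $Z$ and is $13$-Lipschitz. Let
$T:\F(X)\to Z$ be its linearization, and let $S:Z\to\F(X)$ be the contraction
$(\mu_k)\mapsto\sum_k\mu_k$. We check that $S=T^{-1}$.

As $n\to\infty$,
$$
\sum_{k=-n}^{n-1}\theta_k(x)=\delta(r_nx)-\delta(r_{-n}x)
\longrightarrow\delta(x),
$$
because $r_nx=x$ for large $n$ and $\|r_{-n}x\|\leq2^{-n}$. Thus $ST$ fixes
every $\delta(x)$, and so $ST=Id$.

Next, $r_jr_k=r_{\min\{j,k\}}$ implies that $\theta_j(r_kx)$ equals
$\theta_j(x)$ for $j<k$ and $0$ for $j\geq k$. The $j$-th coordinate of
$T\theta_k(x)$ is therefore
$$
\theta_j(r_{k+1}x)-\theta_j(r_kx)=
\begin{cases}
\theta_k(x),& j=k,\\
0,& j\neq k.
\end{cases}
$$
So $TS$ fixes the vector which has $\theta_k(x)$ in position $k$ and zeros
elsewhere. Such vectors span a dense subspace of $Z$, whence $TS=Id$ and
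$\F(X)\simeq Z$.

Finally, let $D_k:\F(X)\to\F(X)$ be the linearization of the isometric map
$x\mapsto2^{-k}\delta(2^kx)$. The contractions $D_k$ and $D_{-k}$ are inverse
to each other, so both are isometries. From $2^kr_j(x)=r_{j+k}(2^kx)$ we get
$D_k\theta_0(x)=2^{-k}\theta_k(2^kx)$, and hence $D_k(Y_0)=Y_k$. Thus
$Z\cong\ell_1(Y_0)$, and a bijection between $\N$ and $\N\times\N$ gives
$Z\cong\ell_1(Z)$. Altogether,
$$
\F(X)\simeq Z\cong\ell_1(Z)\simeq\ell_1(\F(X)).\quad\Box
$$

\medskip
\textbf{Remark.} Since $\|T\|\leq13$ and $\|S\|\leq1$, the resulting
isomorphism has distortion at most $169$, whatever $X$ is.
\medskip

Restricting $T$ gives \cite[Corollary 3.3]{Kau}, again without
Pe\l czy\'nski's method.

\begin{corollary}[Kaufmann]\label{ball}
Every Banach space $X$ satisfies $\F(B_1)\simeq\F(X)$.
\end{corollary}

\textbf{Proof.} Real Lipschitz functions on $B_1$ extend to $X$ with the same
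constant (McShane's theorem, see \cite{W}), so $\F(B_1)$ is isometric to the
closed span of $\delta(B_1)$ in $\F(X)$. This subspace contains $Y_k$ for
$k<0$, while $\theta_k$ vanishes on $B_1$ for $k\geq0$. Hence $T$ maps it onto
$(\sum_{k<0}Y_k)_{\ell_1}\cong\ell_1(Y_0)\simeq\F(X)$. $\Box$

\medskip
\textbf{Remark.} The argument also proves the following extension, due to
Albiac, Ansorena, C\'uth and Doucha \cite{AACD}: if a nonempty set $M\subset X$
is closed under multiplication by nonnegative scalars and $0<p\leq1$, then
$\F_p(M)\simeq\ell_p(\F_p(M))$. Here $\F_p(M)$ is the $p$-Banach space which is
densely spanned by an isometric copy $\delta(M)$ of $M$, with $\delta(0)=0$,
and which satisfies Proposition \ref{univ} for all $p$-Banach spaces $E$
\cite[Section 4]{AACDp}.

Indeed, the retractions, the dilations and the passage from $x$ to $z$ all
preserve $M$. Replace $\rho(x,y)$ by $\sum_k\|\theta_k(x)-\theta_k(y)\|^p$,
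which still satisfies the triangle inequality, and put $A:=(1-2^{-p})^{-1}$.
Apart from at most two, the nonzero lengths of the sets
$[s,t]\cap[2^k,2^{k+1}]$ are distinct powers of $2$, and none of the lengths
exceeds $t-s$. So on a ray the sum is at most $(2+A)\|x-y\|^p$. On a sphere it
is at most
$$
\sum_{2^k<s}(2^p+1)(2^k/s)^p\|x-y\|^p\leq3A\|x-y\|^p.
$$
For arbitrary points it is then at most $(2+7A)\|x-y\|^p$, and the proof of
Theorem \ref{main} applies with $\ell_p$-sums in place of $\ell_1$-sums.

\end{document}
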